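\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Zint}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pol}{\mathcal A}
\newcommand{\Cone}{\mathcal C}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{A Banach space isomorphic to its hyperplanes whose ball and sphere
are not Lipschitz equivalent}
\author{Claude}
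\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a separable Banach space which is isomorphic to its hyperplanes
and in which bilipschitz homeomorphisms between convex bodies preserve the
boundary. Consequently, its closed unit ball is not Lipschitz homogeneous and
is not Lipschitz equivalent to the unit sphere of any normed space.
\medskip

\noindent{\bf Keywords and phrases:} bilipschitz homeomorphism, unit ball,
unit sphere, Lipschitz homogeneity, Bourgain--Delbaen space.
\medskip

\noindent{\bf Mathematics Subject Classification (2020):}
46B80, 46B03, 46G05, 47H11.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the Lipschitz structure of the closed unit ball $B_X$ and the
unit sphere $S_X$ of an infinite-dimensional real Banach space $X$. Two metric
spaces are {\it Lipschitz equivalent} if there is a bilipschitz bijection
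between them. A metric space is {\it Lipschitz homogeneous} if its bilipschitz
self-homeomorphisms act transitively. We consider two questions.
\begin{enumerate}
\item[(1)] Is $B_X$ always Lipschitz homogeneous?
\item[(2)] If $X$ is isomorphic to its closed hyperplanes, is $B_X$ Lipschitz
equivalent to $S_X$?
\end{enumerate}

Topology does not distinguish the ball from the sphere: see Klee \cite{Kl} for
Hilbert space and \cite{BP} for separable Banach spaces. Moreover, Benyamini
and Sternfeld \cite{BS} proved that $S_X$ is always a Lipschitz retract of
$B_X$. Whether the two sets are Lipschitz equivalent is asked in
\cite[Problem 2.2]{Be}. Some hypothesis on hyperplanes is needed here.
Benyamini observed that in the space of Gowers and Maurey \cite{GM1} a
G\^ateaux derivative of an equivalence would be an isomorphism into a
hyperplane, which does not exist. In general, an equivalence of $B_X$ and $S_X$
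makes $X$ Lipschitz equivalent to its hyperplanes
\cite[Proposition 2.2]{Zh}. Question (2) is what remains of the problem when
this obstruction is removed. For spaces isomorphic to their hyperplanes, (1)
and (2) are equivalent by a theorem of Nahum, see \cite[Theorem 2.12]{Be}. Ives
\cite{Iv} showed that for Hilbert space the problem amounts to asking whether
the space is Lipschitz equivalent to a closed half-space.

The recent results on (1) and (2) are positive. A solution for Hilbert space
was announced by Hamad \cite{Ha}. Zhang \cite{Zh} proved that $B_X$ and $S_X$
are Lipschitz equivalent whenever $X$ has a complemented copy of $c_0$ or of
$\ell_p$, where $1\le p\le\infty$ and $p\ne2$. We show that the answer to both
questions is nevertheless negative (Proposition~\ref{p:space} and
Corollary~\ref{c:main}).

\begin{theorem}\label{t:main}
There is a separable infinite-dimensional Banach space $X$, linearly isometric
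to one of its closed hyperplanes, with the following properties.
\begin{enumerate}
\item[(a)] Every bilipschitz homeomorphism of $B_X$ onto itself maps $S_X$
onto $S_X$.
\item[(b)] $B_X$ is not Lipschitz equivalent to the unit sphere of any normed
space.
\item[(c)] $X$ is not Lipschitz equivalent to a closed half-space of $X$.
\end{enumerate}
\end{theorem}

The reason is that $X$ has few Lipschitz maps. It is a subspace of a space $Z$
which carries an isometric shift $S$. Our principal tool,
Theorem~\ref{t:approx}, says that for every Lipschitz map $f$ from a nonempty
open subset of $X$ into $Z$ and every $\eps>0$ there are a ball $B$, of some
radius $r$, and a polynomial $A$ in $S$ and $S^{-1}$ such that $(f-A)[B]$ lies
within $\eps r$ of a compact set. On such a ball one can use the Brouwer degree.

The construction of $Z$ is a variant of that of Argyros and Haydon \cite{AH},
who combined the method of Bourgain and Delbaen \cite{BD} with the coding of
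\cite{MR} and \cite{GM1}. The idea of building a prescribed shift into a space
with few operators is due to Gowers and Maurey \cite{GM2}. Tarbard \cite{Ta}
carried it out, for a shift of a different kind, in Bourgain--Delbaen spaces.
The two levels of estimates in Section~\ref{s:balanced} follow the pattern of
exact pairs and dependent sequences in \cite{AH}, which is also the origin of
the device of splitting a vector coordinatewise. There the splitting is by
weights. We split by signs, and this produces the {\it balanced sequences} that
take the place of rapidly increasing sequences. The strategy of repeatedly
increasing a directional derivative comes from the theory of Fr\'echet
differentiability \cite{Pr,JLPS,LP}. The use of degree to make a compact set
meet the image of a subspace of finite codimension goes back to Gorelik
\cite{Go}. Apart from textbook facts, the only result that we use without proof
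is Preiss's differentiability theorem, stated as Theorem~\ref{t:preiss}.

Our argument passes to small scales, so it gives no information on uniform
homeomorphisms between $B_X$ and $S_X$. We also do not know whether a space as
in Theorem~\ref{t:main} can be reflexive, or isomorphic to its square.

\section{A Bourgain--Delbaen space with a shift}\label{s:space}

Here we define $Z$ and $X$ and establish their basic properties, which are
collected in Proposition~\ref{p:space}. Put
$$n_0=3,\qquad m_j=n_{j-1}^2,\qquad n_j=m_j^{m_j},\qquad
\alpha_j=m_j/n_j\qquad(j\ge1).$$
Thus $m_j\ge9$, $n_{j-1}^{m_j}=\sqrt{n_j}$ and $3\alpha_j\le1/m_j$.

For each $j\ge1$ take a symbol $o_j$, called a {\it root}, with rank $0$, age
$0$ and index $\ind o_j=j$. We define finite sets
$\emptyset=\Lambda_0\subseteq\Lambda_1\subseteq\dots$, whose elements are
called {\it types}, and we write
$$\Gamma_q=\Lambda_q\times\Zint,\qquad
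W_q=\{(\theta,k)\in\Gamma_q:\abs k\le10^q\},\qquad
\Gamma=\bigcup_q\Gamma_q.$$
An element $(\theta,k)$ of $\Gamma$ is a {\it node}. It has the rank, age and
index of $\theta$, and $k$ is its {\it position}. The set $\Lambda_q$ is
obtained from $\Lambda_{q-1}$ by adding all triples $\theta=(q,\tau,b)$ such
that
\begin{enumerate}
\item[(T1)] $\tau\in\Lambda_{q-1}\cup\{o_1,\dots,o_q\}$ and
$\age\tau<n_{\ind\tau}$;
\item[(T2)] $b$ is a function from $W_{q-1}$ to $\frac1{q!}\Zint$ with
$\norm b_1\le1$;
\item[(T3)] if $\ind\tau$ is odd, then $b$ is the indicator of a single node,
and that node has index $\sigma(\tau)$.
\end{enumerate}
We set $\rk\theta=q$, $\ind\theta=\ind\tau$ and $\age\theta=\age\tau+1$. The
{\it coding} $\sigma$ is defined along the way on roots and types of odd index.
Put $\sigma(o_j)=2j$, and give each new type of odd index a multiple of $4$
which has not been used before and exceeds its rank and its index. Then $\sigma$
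is injective, takes even values, and satisfies
$\sigma(\tau)>\max(\rk\tau,\ind\tau)$.

We identify a finitely supported function $b$ on $\Gamma$ with the functional
$b(x)=\sum_\gamma b(\gamma)x(\gamma)$. Evaluation at $\gamma$ is denoted by
$e^*_\gamma$. For $x\in\R^\Gamma$ we use the convention $x(o_j,k)=0$.

A node $\gamma=(\theta,k)$ of index $j$ determines its {\it chain}
\begin{equation}\label{e:chain}
\theta_0=o_j,\quad \theta_r=(p_r,\theta_{r-1},b_r)\quad(1\le r\le a),\quad
\theta_a=\theta,
\end{equation}
where $a\le n_j$, $0=p_0<p_1<\dots<p_a$ and $p_1\ge j$. Let
$\gamma^{[n]}=(\theta_r,k)$, where $r$ is largest with $p_r\le n$. Since
$p_1\ge j$,
\begin{equation}\label{e:root}
x(\gamma^{[n]})=0\quad\text{for all }x\in\R^\Gamma,\text{ if }\ind\gamma>n.
\end{equation}

The {\it shift} on $\R^\Gamma$ is given by $(Sx)(\theta,k)=x(\theta,k+1)$. We
define linear functionals $c^*_\gamma$ and linear maps $P_n$, $Q_n=I-P_n$
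($n\ge0$) on $\R^\Gamma$ as follows. If $\gamma=((q,\tau,b),k)$ has index $j$
and $p=\rk\tau$, then
$$c^*_\gamma(x)=x(\tau,k)+\frac1{m_j}\,b(Q_pS^kx),\qquad
(P_nx)(\gamma)=\begin{cases}
x(\gamma)&\text{if }\gamma\in W_n,\\
0&\text{if }\gamma\in\Gamma_n\setminus W_n,\\
c^*_\gamma(P_nx)&\text{if }\gamma\notin\Gamma_n.
\end{cases}$$
This is a recursion on $q$. Indeed, once the values of $P_px$ on $\Gamma_{q-1}$
are known to be linear functions of $x|_{W_p}$, the first formula defines
$c^*_\gamma(x)$ in terms of the values of $x$ at nodes of rank less than $q$
with positions in $[k-10^{q-1},k+10^{q-1}]$. Note that $P_0=0$.

Let $V_n$ be the space of all $y\in\R^\Gamma$ with $y(\gamma)=c^*_\gamma(y)$
for every $\gamma\notin\Gamma_n$. These spaces increase with $n$ and are
invariant under $S$ and $S^{-1}$. The range of $P_n$ is
$$Z_n=\{y\in V_n: y=0\text{ on }\Gamma_n\setminus W_n\},$$
and each function on $W_n$ has exactly one extension to an element of $Z_n$.
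For $k\in\Zint$ let $\nu(k)$ be the least $q\ge1$ with
$\abs k\le3\cdot10^{q-1}$.

\begin{lemma}\label{l:basic}
Let $y\in Z_n$.
\begin{enumerate}
\item[(a)] If $n<q<\nu(k)$, then $y(\theta,k)=0$ for every
$\theta\in\Lambda_q$.
\item[(b)] If $q>n$ and $q\ge\nu(k)$, then $S^ky\in Z_q$.
\item[(c)] Let $\gamma=(\theta,k)$ have index $j$ and chain \eqref{e:chain}.
Let $r$ be least with $p_r\ge\max(n+1,\nu(k))$. Then
$$y(\gamma)=y(\gamma^{[n]})+\frac1{m_j}\,b_r(Q_{p_{r-1}}S^ky).$$
If there is no such $r$, the last term is omitted.
\item[(d)] $\sup_\Gamma\abs y\le2\max_{W_n}\abs y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We must show that the support of $y|_{\Gamma_q}$ has positions of absolute
value at most $3\cdot10^{q-1}$. On $\Gamma_n$ the bound is $10^n$, and passing
from $\Gamma_{q-1}$ to $\Gamma_q$ increases it by at most $10^{q-1}$. The claim
follows by induction.

(b) We have $S^ky\in V_q$. By (a), the support of its restriction to $\Gamma_q$
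has positions of absolute value at most $6\cdot10^{q-1}$.

(c) For each $s$ with $p_s>n$,
$$y(\theta_s,k)-y(\theta_{s-1},k)=m_j^{-1}b_s(Q_{p_{s-1}}S^ky).$$
If $p_s<\nu(k)$, the left side is zero by (a). If $s>r$, the right side is zero
by (b) with $q=p_{s-1}$. Now sum over $s$.

(d) We prove the bound on $\Gamma_q$ by induction on $q$, for all $n$ and $y$
at once. Let $\abs y\le1$ on $W_n$, and let $\gamma$ have rank $q>n$. By the
induction hypothesis, $\abs{S^ky}\le2$ on $\Gamma_{q-1}$. A second application
gives $\abs{P_pS^ky}\le4$ on $\Gamma_{q-1}$ for $p<q$. So (c) yields
$\abs{y(\gamma)}\le1+6/9$.
\end{proof}

By (b) and (d), $Z_0\subseteq Z_1\subseteq\dots\subseteq\ell_\infty(\Gamma)$.
Let $Z$ be the closure of $\bigcup_nZ_n$ in the supremum norm. On $Z$ we have
$\norm{P_n}\le2$, $\norm{Q_n}\le3$, $P_nP_m=P_{\min(n,m)}$ and $P_nx\to x$.
Also, $P_nx=0$ if and only if $x$ vanishes on $W_n$. By (b), $S$ is a linear
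isometry of $Z$ onto itself. By (c),
\begin{equation}\label{e:oneterm}
\abs{y(\gamma)}\le\abs{y(\gamma^{[n]})}+3\norm y/m_{\ind\gamma}
\qquad(y\in Z_n).
\end{equation}
The functionals $d^*_\gamma=e^*_\gamma-c^*_\gamma$ have norm at most $3$, and
$d^*_\gamma$ vanishes on $Z_n$ when $\rk\gamma>n$. Hence
\begin{equation}\label{e:dnull}
d^*_\gamma\to0\text{ in the weak}^*\text{ topology as }\rk\gamma\to\infty.
\end{equation}

For $q\ge2$ the triple $\omega_q=(q,o_2,0)$ is a type, and $c^*_\gamma=0$ for
every $\gamma$ in the {\it line} $\Omega_q=\{\omega_q\}\times\Zint$. So the
elements of $Z_n$ vanish on $\Omega_q$ when $q>n$. We define
$$X=\{x\in Z: x(\omega_2,k)=0\text{ for all }k<0\}.$$
Put $\varphi(x)=x(\omega_2,0)$ and
$$H=\{x\in X:\varphi(x)=0\},\qquad X_+=\{x\in X:\varphi(x)\ge0\}.$$
Each $P_n$ maps $X$ into $X$. Let $e\in Z_2$ be the extension of the indicator
of $(\omega_2,0)$. Then $e\in X$, $\varphi(e)=1$ and $\norm e\le2$.

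\begin{proposition}\label{p:space}
(a) $S^{-1}$ maps $X$ isometrically onto its hyperplane $H$.

(b) For every $x^*\in Z^*$, the norm of $x^*|_{\ker P_p}$ tends to $0$ as
$p\to\infty$. The spaces $Z^*$ and $X^*$ are separable.
\end{proposition}

\begin{proof}
Part (a) is immediate from the definitions.

(b) Let $\rho(x^*)$ be the limit of the decreasing sequence
$\norm{x^*|_{\ker P_p}}$. Let $M$ be the weak$^*$ closure of
$\{e^*_\gamma:\gamma\in\Gamma\}$, a compact metrizable set. We first show that
$\rho\le1/3$ on $M$.

Let $x^*$ be the weak$^*$ limit of $(e^*_{\gamma_i})$. By \eqref{e:oneterm} it
suffices to find $p$ and a subsequence such that, for each $n$ and
$y\in Z_n\cap\ker P_p$, we have $y(\gamma_i^{[n]})=0$ for large $i$. If the
indices of the $\gamma_i$ are unbounded, use \eqref{e:root}. If their positions
are unbounded, use the fact that $y=0$ on $\Gamma_n\setminus W_n$. Otherwise we
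may assume that the index, the position $k$ and the age are constant, and that
for each $r$ the $r$-th rank in the chain of $\gamma_i$ is constant or tends to
infinity. Choose $p$ larger than $\abs k$ and all the constant ranks. For large
$i$, either $\gamma_i^{[n]}\in W_p$ or its first coordinate is a root, so $y$
vanishes there.

Since $Z$ embeds isometrically in $C(M)$, each $x^*\in Z^*$ is represented by a
signed measure $\mu$ on $M$ of norm $\norm{x^*}$. Thus
$$\norm{x^*|_{\ker P_p}}\le\int_M\norm{u^*|_{\ker P_p}}\,d\abs\mu(u^*),$$
the integrand being lower semicontinuous. Letting $p\to\infty$ gives
$\rho(x^*)\le\norm{x^*}/3$. Apply this to a norm-preserving extension of
$x^*|_{\ker P_p}$ and let $p\to\infty$ again. We get
$\rho(x^*)\le\rho(x^*)/3$, so $\rho(x^*)=0$. Hence $x^*P_p\to x^*$ in norm.
Therefore $Z^*$ is separable, and so is its quotient $X^*$.
\end{proof}

\section{Upper estimates for balanced sums}\label{s:balanced}

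The aim of this section is Theorem~\ref{t:small}, which gives a supply of long
sums of small norm. The summands will later be dictated by a Lipschitz map, so
we can prescribe very little about them. It turns out to be enough to control
the signs of their coordinates.

\begin{definition}\label{d:balanced}
Let $q_1<\dots<q_t$ and $v_l\in Z_{q_l}$. Put $s_0=0$ and
$$s_l(\gamma)=\sum_{i\le l}v_i(\gamma^{[q_i]})\qquad(\gamma\in\Gamma).$$
The sequence $(v_l,q_l)_{l\le t}$ is {\it balanced} if
$\abs{v_l(\gamma)}\le1$ and $s_{l-1}(\gamma)v_l(\gamma)\le0$ for all $l$ and
all $\gamma\in\Gamma_{q_l}$.
\end{definition}

\begin{definition}\label{d:system}
Let $j$ be odd and $N=n_j$. A {\it special system} of index $j$ consists of the
following data.
\begin{enumerate}
\item[(S1)] Types $\theta_i=(\pi_i,\theta_{i-1},e^*_{\eta_i})$ for
$1\le i\le N$, where $\theta_0=o_j$ and $\pi_0=0$. We put
$j_i=\sigma(\theta_{i-1})=\ind\eta_i$. The node $\eta_i$ is required to have
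position $0$ and age $n_{j_i}$, and its chain is written as
$\zeta_{i,l}=(p_{i,l},\zeta_{i,l-1},b_{i,l})$.
\item[(S2)] For each $i$, a balanced sequence
$(v_{i,l},q_{i,l})_{l\le n_{j_i}}$ such that
$$\pi_{i-1}<q_{i,1}<p_{i,1}<q_{i,2}<p_{i,2}<\dots<p_{i,n_{j_i}}<\pi_i$$
and, whenever $l\ge2$, $p=p_{i,l-1}$ and $\abs k\le10^p$,
\begin{equation}\label{e:orth}
\abs{b_{i,l}(Q_pS^kv_{i,l})}\le\alpha_{j_i}.
\end{equation}
\end{enumerate}
The {\it sum} of the system is $z=\sum_{i,l}\alpha_{j_i}v_{i,l}$.
\end{definition}

\begin{theorem}\label{t:small}
The sum $z$ of a special system of index $j$ satisfies
$$\norm z\le7\cdot3^{-m_j}n_j+14\sqrt{n_j}.$$
\end{theorem}

What matters is that the right side is $o(n_j/m_j)$ as $j\to\infty$.

Given a finite sequence of vectors $(u_l)$ and an interval $J$ of subscripts,
write $u_J=\sum_{l\in J}u_l$. Suppose that $u_l\in Z_{q_l}$, where the $q_l$
increase. Let $\gamma$ have index $h$, position $k$ and chain \eqref{e:chain}.
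The number $r$ that Lemma~\ref{l:basic}(c) attaches to $n=q_l$ is a
nondecreasing function of $l$, if we count it as $\infty$ when it does not
exist. Hence the sets $J_r$ of those $l\in J$ to which $r$ is attached are
disjoint intervals, and
\begin{equation}\label{e:analysis}
u_J(\gamma)=\sum_{l\in J}u_l(\gamma^{[q_l]})
+\frac1{m_h}\sum_{r=1}^ab_r(Q_{p_{r-1}}S^ku_{J_r}),\qquad a\le n_h.
\end{equation}
We call the first sum the {\it direct part}. The rest has absolute value at
most $\frac3{m_h}\sum_r\norm{u_{J_r}}$.

\begin{lemma}\label{l:direct}
For a balanced sequence, the direct part in \eqref{e:analysis} has absolute
value at most $2$.
\end{lemma}

\begin{proof}
It is a difference of two of the numbers $s_l(\gamma)$, so it suffices to show
that $\abs{s_l}\le1$. Assume this for $l-1$. If $\gamma\in\Gamma_{q_l}$, then
$s_l(\gamma)=s_{l-1}(\gamma)+v_l(\gamma)$ is a sum of two numbers in $[-1,1]$
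with nonpositive product. For an arbitrary $\gamma$ we have
$s_l(\gamma)=s_l(\gamma^{[q_l]})$.
\end{proof}

The next lemma disposes of nodes of small index. It will be used twice.

\begin{lemma}\label{l:iterate}
Let $u_l\in Z_{q_l}$ with $q_l$ increasing, and let $\mu$ be a finite measure
on the set of subscripts. Let $j\ge1$, $C,D\ge0$ and $\kappa\ge3^{-m_j}C$.
Suppose that for every interval $J$:
\begin{enumerate}
\item[(i)] $\norm{u_J}\le C\mu(J)+D$;
\item[(ii)] $\abs{u_J(\gamma)}\le\kappa\mu(J)+D$ whenever $\ind\gamma\ge j$;
\item[(iii)] for every $\gamma$, the direct part of $u_J(\gamma)$ has absolute
value at most $D$.
\end{enumerate}
Then $\norm{u_J}\le\kappa\mu(J)+D\sqrt{n_j}$ for every interval $J$.
\end{lemma}

\begin{proof}
Put $n=n_{j-1}\ge3$ and $C_t=\max(\kappa,3^{-t}C)$. We show by induction on $t$
that $\norm{u_J}\le C_t\mu(J)+Dn^t$ for all $J$. The case $t=0$ is (i). In
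passing to $t+1$, nodes of index at least $j$ are covered by (ii). For the
others, \eqref{e:analysis} has $a\le n$ and gives
$$\abs{u_J(\gamma)}\le D+\tfrac13\bigl(C_t\mu(J)+Dn^{t+1}\bigr)
\le C_{t+1}\mu(J)+Dn^{t+1}.$$
Finally take $t=m_j$.
\end{proof}

\begin{lemma}\label{l:inner}
Let $(v_l,q_l)$ be a balanced sequence of length $n_j$, and let $J$ be an
interval. Then $\norm{\alpha_jv_J}\le7$. Moreover,
$\abs{\alpha_jv_J(\gamma)}\le20/m_{\min(h,j)}$ whenever $h=\ind\gamma\ne j$.
\end{lemma}

\begin{proof}
Since $\norm{v_l}\le2$, Lemma~\ref{l:direct} and \eqref{e:analysis} give
$\abs{v_J(\gamma)}\le2+6\abs J/m_h$. So $\abs{\alpha_jv_J(\gamma)}$ is at most
$7$ if $h=j$, and at most $7/m_j$ if $h>j$. The same inequality lets us apply
Lemma~\ref{l:iterate} with the counting measure, $C=D=2$ and $\kappa=6/m_j$.
Thus $\norm{v_J}\le6\abs J/m_j+2\sqrt{n_j}$ for all $J$. If $h<j$, we insert
this in \eqref{e:analysis} and obtain
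$$\abs{\alpha_jv_J(\gamma)}\le2\alpha_j
+\frac3{m_h}\bigl(6+2\alpha_jn_{j-1}\sqrt{n_j}\bigr)\le\frac{20}{m_h},$$
because $\alpha_jn_{j-1}\sqrt{n_j}=m_j^{(3-m_j)/2}\le9^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
Order the pairs $(i,l)$ lexicographically and put
$u_{(i,l)}=\alpha_{j_i}v_{i,l}$. For an interval $J$ of pairs, let $u^i_J$ be
the sum of those terms of $u_J$ whose first subscript is $i$. The numbers $j_i$
are distinct and larger than $j$, so $m_{j_i}\ge m_{j+1}=N^2$. By
Lemma~\ref{l:inner},
\begin{equation}\label{e:pieces}
\norm{u^i_J}\le7,\qquad
\abs{u^i_J(\gamma)}\le20/N^2\quad\text{if }j<\ind\gamma\ne j_i.
\end{equation}

We need one more estimate, namely
\begin{equation}\label{e:exact}
\abs{(S^ku^i_J)(\eta_i)}\le22/N^2\qquad\text{for all }k\in\Zint.
\end{equation}
To see it, apply \eqref{e:analysis} to $u^i_J$ and to the node with the type of
$\eta_i$ and position $k$. Let $r_0$ be least with $p_{i,r_0}\ge\nu(k)$, or
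$\infty$ if there is none. The number attached to $v_{i,l}$ is $\max(l,r_0)$.
The direct part contributes at most $2\alpha_{j_i}$, and the term $r=r_0$ at
most $21/m_{j_i}$. A term with $r>r_0$ involves only $v_{i,r}$, and
$\nu(k)\le p_{i,r-1}$, so \eqref{e:orth} applies to it. These terms contribute
at most $n_{j_i}\alpha_{j_i}^2/m_{j_i}=\alpha_{j_i}$ altogether. This proves
\eqref{e:exact}.

Now give the pair $(i,l)$ mass $1/n_{j_i}$, so that the total mass is $N$. The
theorem follows once we verify the hypotheses of Lemma~\ref{l:iterate} with
$C=7$, $D=14$ and $\kappa=7\cdot3^{-m_j}$. An interval $J$ involves at most
$\mu(J)+2$ values of $i$, which gives (i). By Lemma~\ref{l:direct}, every direct
part is at most $\sum_i2\alpha_{j_i}\le1$ in absolute value, which gives (iii).
If $\ind\gamma>j$, then $\abs{u_J(\gamma)}\le7+20/N\le8$ by \eqref{e:pieces}.

It remains to consider a node $\gamma$ of index $j$. Let $k$ be its position,
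and let $\theta'_r=(p_r,\theta'_{r-1},e^*_{\eta'_r})$, $r\le a\le N$, be its
chain. By \eqref{e:analysis},
\begin{equation}\label{e:special}
\abs{u_J(\gamma)}\le1+\frac1{m_j}\Bigl(
\sum_r\abs{(P_{p_{r-1}}S^ku_{J_r})(\eta'_r)}
+\sum_{r,i}\abs{(S^ku^i_{J_r})(\eta'_r)}\Bigr).
\end{equation}
The index of $\eta'_r$ is $\sigma(\theta'_{r-1})>\max(p_{r-1},j)$, and
$\norm{P_{p_{r-1}}S^ku_{J_r}}\le14N$. By \eqref{e:root} and \eqref{e:oneterm},
each term of the first sum is at most $42/N$. So that sum is at most $42$.

In the second sum, the pairs $(r,i)$ with $\ind\eta'_r\ne j_i$ contribute at
most $20$, by \eqref{e:pieces}. For any other pair, the injectivity of $\sigma$
gives $\theta'_{r-1}=\theta_{i-1}$, and comparing ages gives $r=i$. If there are
such pairs, let $(i_0,i_0)$ be the last one. It contributes at most $7$. For
$i<i_0$ we have $\theta'_i=\theta_i$, hence $\eta'_i=\eta_i$. By
\eqref{e:exact}, these pairs contribute at most $22/N\le1$. Therefore
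\eqref{e:special} gives $\abs{u_J(\gamma)}\le1+70/9<14$, and (ii) holds.
\end{proof}

\section{Approximating Lipschitz maps by polynomials in the shift}
\label{s:approx}

Let $\Pol_L$ be the space of operators $A=\sum_{\abs k\le L}\lambda_kS^k$ on
$Z$, and let $\Pol=\bigcup_L\Pol_L$. We write
$\norm A_1=\sum_k\abs{\lambda_k}$, so that $\norm A\le\norm A_1$. Let $f$ be a
map from a subset of $X$ into $Z$. A closed ball $B$ of $X$, of radius $r>0$
and contained in the domain of $f$, is {\it $\eps$-good for $f$} if there are
$A\in\Pol$ and a compact set $M\subseteq Z$ such that
$$\dist(f(x)-Ax,M)\le\eps r\qquad\text{for every }x\in B.$$
This section is devoted to the following result.

\begin{theorem}[Approximation Theorem]\label{t:approx}
Let $U\subseteq X$ be open and nonempty, and let $f\colon U\to Z$ be Lipschitz.
Then for every $\eps>0$ some ball in $U$ is $\eps$-good for $f$.
\end{theorem}

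We may assume that $f$ is $1$-Lipschitz and $\eps\le1$. Throughout the section
$$\delta=\eps/36,\qquad c=\delta^2.$$
Call $s\colon\Gamma\to\R$ a {\it sign pattern} if it vanishes on $\Omega_q$ for
all large $q$. The functions $s_l$ of Definition~\ref{d:balanced} are sign
patterns. Put
$$\Cone(s,q)=\{v\in X\cap Z_q:\ \abs{v(\gamma)}\le1\text{ and }
s(\gamma)v(\gamma)\le0\text{ for all }\gamma\in\Gamma_q\}.$$
The elements of this set have norm at most $2$. Our first lemma says that if a
ball is not good, then this is witnessed by a vector with any prescribed sign
pattern.

\begin{lemma}\label{l:cone}
Let $g\colon7B_X\to Z$ be $1$-Lipschitz, and assume that $\delta B_X$ is not
$\eps$-good for $g$. Let $s$ be a sign pattern and let $p,L\ge0$ be integers.
Then there are $q>p$, $v\in\Cone(s,q)\cap\ker P_p$ and $a\in5B_X$ such that
$$\dist\bigl(g(a+v)-g(a),\ Z_p+\Pol_Lv\bigr)>c.$$
\end{lemma}

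\begin{proof}
Write $\Delta(a,v)=g(a+v)-g(a)$, $\abs x_p=\dist(x,Z_p)$ and
$\Cone_q=\Cone(s,q)\cap\ker P_p$. Suppose that the conclusion fails. Then
\begin{equation}\label{e:assume}
\min_{A\in\Pol_L}\abs{\Delta(a,v)-Av}_p\le c
\qquad(q>p,\ v\in\Cone_q,\ \norm a\le5).
\end{equation}

Let $q>\max(p,2)$ be so large that $s=0$ on $\Omega_q$ and that some
$\pm1$-valued function on $\Omega_q\cap W_q$ contains every $\pm1$-word of
length $2L+1$ at consecutive positions. Extend this function by zero to $W_q$,
and then to $w\in Z_q$. Clearly $w\in\Cone_q$. The seminorm
$[x]=\sup_{\Omega_q}\abs x$ is invariant under $S$ and satisfies
$$[x]\le\abs x_p,\qquad [Aw]=\norm A_1\quad(A\in\Pol_L).$$
For $\norm a\le5$ choose $A_a\in\Pol_L$ with
$\abs{\Delta(a,w)-A_aw}_p\le c$. Then
\begin{equation}\label{e:Aa}
\norm{A_0}_1\le2+c,\qquad\norm{A_a-A_0}_1\le2\norm a+2c.
\end{equation}

Let $\norm a\le3$ and $v\in\Cone_q$ with $[v]=0$. Then $v+w\in\Cone_q$, so
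there is $A\in\Pol_L$ with $\abs{\Delta(a,v+w)-A(v+w)}_p\le c$. We have
\begin{equation}\label{e:square}
\Delta(a,v+w)=\Delta(a,w)+\Delta(a+w,v)=\Delta(a,v)+\Delta(a+v,w).
\end{equation}
By \eqref{e:assume}, $[\Delta(a,v)]\le c$ and $[\Delta(a+w,v)]\le c$.
Restricting \eqref{e:square} to $\Omega_q$, we get $\norm{A-A_a}_1\le3c$ and
$\norm{A-A_{a+v}}_1\le3c$. Using \eqref{e:square} once more, we conclude that
\begin{equation}\label{e:onestep}
\begin{gathered}
\abs{\Delta(a,v)-A_{a+v}v}_p\le2c+\norm{(A-A_{a+v})(v+w)}\le8c,\\
\norm{A_{a+v}-A_a}_1\le6c.
\end{gathered}
\end{equation}

Next let $\norm a\le2$ and $y\in B_X\cap Z_{q-1}\cap\ker P_p$. Let $v\in Z_q$
agree with $y$ at those nodes of $W_q$ where $sy\le0$ and vanish at the other
nodes of $W_q$. Put $v'=v-y$. Then $v,v'\in\Cone_q$, $[v]=[v']=0$ and
$$\Delta(a,y)=\Delta(a,v)-\Delta(a+y,v').$$
Apply \eqref{e:onestep} to $(a,v)$ and to $(a+y,v')$. Since $a+y+v'=a+v$, we get
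$\abs{\Delta(a,y)-A_{a+v}y}_p\le16c$. Together with \eqref{e:Aa} and
\eqref{e:onestep}, this gives
\begin{equation}\label{e:tail}
\abs{\Delta(a,y)-A_0y}_p\le24c+2\norm a\norm y.
\end{equation}
The operator $A_0$ depends on $q$, but it stays in a bounded subset of the
finite-dimensional space $\Pol_L$. Let $T$ be a cluster point as $q\to\infty$.
By density, \eqref{e:tail} holds with $T$ in place of $A_0$ for all $a\in2B_X$
and $y\in B_X\cap\ker P_p$.

Finally, for $x\in\delta B_X$ take $a=P_px$ and $y=Q_px$. Then
$$g(x)-Tx=\bigl(g(a)-Ta\bigr)+\bigl(\Delta(a,y)-Ty\bigr).$$
As $x$ varies, the first summand stays in a compact set. The second is bounded,
and its distance from the finite-dimensional space $Z_p$ is at most
$24c+12\delta^2=\eps\delta$. So $\delta B_X$ is $\eps$-good, a contradiction.
\end{proof}

We shall use these witnesses to make $f$ steeper. For this we need the
following theorem.

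\begin{theorem}[Preiss {\cite[Theorem 2.5]{Pr}}]\label{t:preiss}
Let $F$ be a real-valued Lipschitz function on an open subset $U$ of a Banach
space with separable dual. If $U$ contains the segment $[u,u']$ and
$\lambda<F(u')-F(u)$, then there is $x\in U$ at which $F$ is Fr\'echet
differentiable and $F'(x)(u'-u)>\lambda$.
\end{theorem}

For $y^*\in Z^*$ and $z\in X$ define the {\it slope}
$$\Phi(y^*,z)=\sup\Bigl\{\frac{y^*(f(x+tz)-f(x))}t:\
t>0,\ [x,x+tz]\subseteq U\Bigr\}.$$
Then $\abs{\Phi(y^*,z)}\le\norm{y^*}\norm z$. Being a supremum of weak$^*$
continuous functions, $\Phi(\cdot,z)$ is weak$^*$ lower semicontinuous.

\begin{lemma}\label{l:step}
Assume that no ball in $U$ is $\eps$-good for $f$. Let $y^*\in Z^*$, $z\in X$
and $\alpha,\beta>0$. Let $s$ be a sign pattern and $p\ge0$ an integer. Then
there are $q>p$, $v\in\Cone(s,q)$ and a finitely supported
$b\colon\Gamma\to\mathbb Q$ with $\norm b_1\le1$ such that
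\begin{enumerate}
\item[(a)] $\abs{b(Q_pS^kv)}\le\alpha$ for $\abs k\le10^p$;
\item[(b)] $\Phi(y^*+\beta\,bQ_p,\ z+\alpha v)>\Phi(y^*,z)+c\alpha\beta/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=10^p$. Fix $\kappa>0$ with $\kappa\norm z\le c/12$, and then $\xi>0$ with
$$\xi':=\xi(1+2/\kappa+4\alpha)<c\alpha\beta/20.$$
By Theorem~\ref{t:preiss}, $y^*\circ f$ has a Fr\'echet derivative $x^*$ at some
$x\in U$ such that $x^*(z)>\Phi(y^*,z)-\xi$. Extend $x^*$ to $Z$. By
Proposition~\ref{p:space}(b), there is $p'\ge p$ with
$\norm{x^*|_{\ker P_{p'}}}\le\xi$. For small $r>0$ the map
$$g(u)=\bigl(f(x+ru)-f(x)\bigr)/r$$
is defined on $8B_X$ and satisfies $\abs{y^*(g(u))-x^*(u)}\le\xi$ there. It is
$1$-Lipschitz and has no $\eps$-good ball. Apply Lemma~\ref{l:cone} to $g$, $s$,
$p'$ and $L$, and let $q$, $v$, $a$ be the result.

Put $\Delta=g(a+v)-g(a)$. Since $\norm{Q_pu}\ge\dist(u,Z_{p'})$ for all
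$u\in Z$, the distance from $Q_p\Delta$ to $Q_p\Pol_Lv$ exceeds $c$. The latter
space is finite-dimensional, hence weak$^*$ closed in $\ell_\infty(\Gamma)$. So
some element of the unit ball of $\ell_1(\Gamma)$ annihilates it and takes a
value greater than $c$ at $Q_p\Delta$. Approximating that element in norm, we
find a finitely supported rational $b$ which satisfies $\norm b_1\le1$,
condition (a), and $b(Q_p\Delta)>c$. Write $w^*=bQ_p$, so that
$\norm{w^*}\le3$.

For $u^*\in Z^*$ consider the Lipschitz function
$$(t_1,t_2)\longmapsto u^*\bigl(g(a+t_1v+t_2z)\bigr)$$
on the rectangle $[0,1]\times[0,\kappa]$. Let $D_1(u^*)$ and $D_2(u^*)$ be the
mean values of its two partial derivatives. They are linear in $u^*$. By
Rademacher's theorem the function is differentiable almost everywhere. At such
a point its derivative in the direction $(\lambda,1)$ is a limit of quotients
occurring in the definition of $\Phi(u^*,z+\lambda v)$. Therefore
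\begin{equation}\label{e:mean}
\Phi(u^*,z+\lambda v)\ge\lambda D_1(u^*)+D_2(u^*)\qquad(\lambda\in\R).
\end{equation}
Integrating along segments parallel to the sides of the rectangle gives
\begin{gather*}
\abs{D_1(y^*)}\le\abs{x^*(v)}+2\xi\le4\xi,\qquad
D_2(y^*)\ge\Phi(y^*,z)-\xi-2\xi/\kappa,\\
D_1(w^*)\ge c-6\kappa\norm z\ge c/2.
\end{gather*}

If $D_2(w^*)\ge-c\alpha/4$, then \eqref{e:mean} with $\lambda=\alpha$ yields
$$\Phi(y^*+\beta w^*,z+\alpha v)\ge\Phi(y^*,z)-\xi'+c\alpha\beta/4,$$
and (b) follows. If $D_2(w^*)<-c\alpha/4$, then \eqref{e:mean} with $\lambda=0$
yields
$$\Phi(y^*-\beta w^*,z)\ge\Phi(y^*,z)-\xi'+c\alpha\beta/4.$$
In this case replace $b$ by $-b$ and $v$ by $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:approx}]
Suppose that no ball is $\eps$-good. Fix an odd $j$ and put $N=n_j$. We build a
special system of index $j$, keeping track of a pair $(y^*,z)$ which starts at
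$(0,0)$.

Let $1\le i\le N$, and assume that $\theta_{i-1}$, of rank $\pi_{i-1}$, has been
chosen. Put
$$j_i=\sigma(\theta_{i-1}),\qquad\zeta_{i,0}=o_{j_i},\qquad
\alpha=\alpha_{j_i},\qquad\beta=1/(m_jm_{j_i}).$$
For $l=1,\dots,n_{j_i}$ make the following two moves.

{\it First move.} Let $s$ be the function $s_{l-1}$ of the balanced sequence
$(v_{i,t},q_{i,t})_{t<l}$. Let $p=\pi_{i-1}$ if $l=1$, and $p=p_{i,l-1}$
otherwise. Apply Lemma~\ref{l:step} to the current pair to get $q_{i,l}$,
$v_{i,l}$ and $b_{i,l}$. Add $\beta b_{i,l}Q_p$ to $y^*$ and $\alpha v_{i,l}$
to $z$. The extended sequence is balanced, \eqref{e:orth} holds, and the slope
has increased by more than $c\alpha\beta/5$.

{\it Second move.} Since $j_i$ is even,
$\zeta_{i,l}=(p_{i,l},\zeta_{i,l-1},b_{i,l})$ is a type for every sufficiently
large $p_{i,l}>q_{i,l}$. Choose such a rank and add
$m_j^{-1}d^*_{(\zeta_{i,l},0)}$ to $y^*$.

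After the last value of $l$, put $\eta_i=(\zeta_{i,n_{j_i}},0)$. Choose a large
$\pi_i$, so that $\theta_i=(\pi_i,\theta_{i-1},e^*_{\eta_i})$ is a type, and add
$d^*_{(\theta_i,0)}$ to $y^*$.

By \eqref{e:dnull} and the lower semicontinuity of $\Phi$, the ranks $p_{i,l}$
and $\pi_i$ can be taken so large that adding the functionals $d^*$ preserves
the strict lower bound on the slope obtained up to that moment. At the end we
therefore have
$$\Phi(y^*,z)>\frac c5\sum_{i=1}^Nn_{j_i}\frac{\alpha_{j_i}}{m_jm_{j_i}}
=\frac c5\cdot\frac{n_j}{m_j}.$$

We now identify $y^*$. Expand $e^*_\gamma=d^*_\gamma+c^*_\gamma$ along the chain
of $\eta_i$ and compose with $Q_{\pi_{i-1}}$. As all the $p_{i,l}$ exceed
$\pi_{i-1}$, this gives
$$e^*_{\eta_i}Q_{\pi_{i-1}}=\sum_{l\ge1}d^*_{(\zeta_{i,l},0)}
+\frac1{m_{j_i}}\Bigl(b_{i,1}Q_{\pi_{i-1}}
+\sum_{l\ge2}b_{i,l}Q_{p_{i,l-1}}\Bigr).$$
Hence
$$y^*=\sum_{i=1}^N\Bigl(d^*_{(\theta_i,0)}
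+\frac1{m_j}e^*_{\eta_i}Q_{\pi_{i-1}}\Bigr)=e^*_{(\theta_N,0)}.$$
In particular $\norm{y^*}\le1$, so $\Phi(y^*,z)\le\norm z$. The vector $z$ is the
sum of a special system, and Theorem~\ref{t:small} gives
$$\frac c5<7m_j3^{-m_j}+\frac{14m_j}{\sqrt{n_j}}.$$
This is false for large $j$.
\end{proof}

\section{Invariance of the boundary}\label{s:boundary}

We now show that the half-space $X_+$ has no bilipschitz chart at a boundary
point. The statements about balls and spheres follow by flattening.

\begin{theorem}\label{t:boundary}
Let $G$ be a relatively open subset of $X_+$ which meets $H$. Then $G$ is not
Lipschitz equivalent to an open subset of any normed space.
\end{theorem}

The first step is to see that a polynomial which approximates a bilipschitz map
is almost invertible, with a bound that depends only on the bilipschitz
constant.

\begin{lemma}\label{l:inverse}
Let $K\ge1$ and $0<\eps\le1/(12K)$. Let $f\colon B_H\to X$ be $K$-bilipschitz,
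let $A\in\Pol$, and assume that $(f-A)[B_H]$ lies within $\eps$ of a compact
set. Then there are $T\in\Pol$ and $p\ge2$ such that
\begin{enumerate}
\item[(a)] $\norm T\le8K$ and $\norm{AT-I}\le\eps$;
\item[(b)] $TQ_p$ maps $X$ into $H$;
\item[(c)] $\norm{Q_p(f(h)-Ah)}\le4\eps$ for every $h\in B_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\sum_k\lambda_kS^k$. For a finitely supported $u\colon\Zint\to\R$ put
$(Du)(l)=\sum_k\lambda_ku(l+k)$. Suppose that $\norm u_\infty=1$. For large $q$
let $w_q\in Z_q$ be equal to $u/2$ on $\Omega_q$ and to $0$ on the rest of
$\Gamma_q$. For all large $q\ne q'$ we have
$$w_q\in B_H,\qquad Aw_q\in Z_q,\qquad\norm{Aw_q}\le\norm{Du}_\infty,\qquad
\norm{w_q-w_{q'}}\ge1/2.$$
By the compactness assumption, two of the vectors $(f-A)(w_q)$ are within
$3\eps$ of each other. Hence $1/(2K)\le2\norm{Du}_\infty+3\eps$, and so
$\norm{Du}_\infty\ge1/(8K)$.

It follows that $Du\mapsto u(0)$ is a well-defined functional of norm at most
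$8K$ on a subspace of $c_0(\Zint)$. Extend it to $\mu\in\ell_1(\Zint)$ with the
same norm. Then the convolution $\mu*\lambda$ is the indicator of $\{0\}$. So
$T=\sum_{\abs l\le L}\mu_lS^l$ satisfies (a) for large $L$.

If $x\in X$ and $p\ge2$, then $Q_px$ vanishes at $(\omega_2,k)$ for all
$k\le10^p$. Thus (b) holds as soon as $10^p\ge L$. Finally, $\norm{Q_p}\le3$ and
$Q_p\to0$ uniformly on compact sets, so (c) holds for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:boundary}]
After a translation along $H$ we have $0\in G$. Suppose that $g$ is a
bilipschitz map of $G$ onto an open subset of a normed space. Choose
$x_1\in G\setminus H$. The formula $f(x)=g^{-1}(g(x)-g(0)+g(x_1))$ defines a
bilipschitz map of a relatively open neighborhood of $0$ in $X_+$ onto an open
subset of $G\setminus H$. The range of $f$ is therefore open in $X$. Let $K\ge1$
be a bilipschitz constant of $f$, and put
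$$\rho=\frac1{48K^2},\qquad\eps=\frac1{20000K^6}.$$

Choose $R>0$ such that the domain of $f$ contains $X_+\cap2RB_X$ and its range
contains $f(0)+(K+1)RB_X$. Apply Theorem~\ref{t:approx} to $f\circ S^{-1}$ on
the open ball of radius $R$ about $0$. By Proposition~\ref{p:space}(a), we
obtain $h_0\in H$ and $r>0$ with $\norm{h_0}+r\le R$, and $A\in\Pol$ such that
$(f-A)[h_0+rB_H]$ lies within $\eps r$ of a compact set. Replace $f$ by
$u\mapsto(f(h_0+ru)-f(h_0))/r$. Now $f\colon B_X\cap X_+\to X$ is
$K$-bilipschitz, $f(0)=0$, the range of $f$ contains $K^{-1}B_X$, and
Lemma~\ref{l:inverse} applies to $f|_{B_H}$. Let $T$ and $p$ be given by that
lemma.

Let $E=X\cap Z_p$, a nonzero finite-dimensional space. We push a small ball of
$E$ away from the image of the boundary. For $y\in\rho B_E$ and $0\le t\le\rho$
put
$$x_t(y)=f\bigl(f^{-1}(y)+te\bigr),\qquad h_t(y)=TQ_px_t(y).$$
The first formula makes sense because $f^{-1}(y)+te$ lies in $X_+$ and has norm
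at most $(K+2)\rho\le1$. Since $\norm{x_t(y)-y}\le2Kt$ and $Q_py=0$,
\begin{equation}\label{e:h}
\norm{Q_px_t(y)}\le6Kt\le1,\qquad\norm{h_t(y)}\le48K^2t\le1.
\end{equation}
So $h_t(y)\in B_H$ by Lemma~\ref{l:inverse}(b), and
$$\Psi_t(y)=P_p\bigl(x_t(y)-f(h_t(y))\bigr)$$
defines a continuous homotopy of maps from $\rho B_E$ to $E$. Note that $\Psi_0$
is the identity.

Suppose that $\Psi_t(y)=0$, and write $x=x_t(y)$, $h=h_t(y)$. Then
$$x-f(h)=Q_p(x-f(h))=Q_p(I-AT)Q_px+Q_p(Ah-f(h)),$$
which has norm at most $7\eps$. Hence
\begin{equation}\label{e:close}
\norm{f^{-1}(y)+te-h}\le7K\eps.
\end{equation}
We have $\varphi(h)=0$, $\varphi(f^{-1}(y))\ge0$ and $\norm\varphi\le1$. So
\eqref{e:close} implies that $t\le7K\eps<\rho$. Then \eqref{e:h} and
\eqref{e:close} give
$$\norm y\le K\norm{f^{-1}(y)}\le K(7K\eps+2t+48K^2t)\le357K^4\eps<\rho.$$
Thus no $\Psi_t$ vanishes on the boundary of $\rho B_E$, and $\Psi_\rho$ does not
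vanish at all. The Brouwer degree at $0$ is $1$ for $\Psi_0$ and $0$ for
$\Psi_\rho$, contrary to its homotopy invariance.
\end{proof}

By a {\it convex body} we mean a closed convex set with nonempty interior.

\begin{corollary}\label{c:main}
(a) Every bilipschitz bijection between convex bodies in $X$ maps boundary onto
boundary. In particular, $B_X$ is not Lipschitz homogeneous, and $X$ is not
Lipschitz equivalent to a closed half-space.

(b) No convex body $C\ne X$ in $X$ is Lipschitz equivalent to the unit sphere of
a normed space.
\end{corollary}

\begin{proof}
Let $C$ be a convex body in a normed space, with $0$ in its interior, and let
$x_0$ be a boundary point of $C$. The gauge $\mu_C$ is Lipschitz. Choose a
continuous linear functional $\psi\le\mu_C$ with $\psi(x_0)=1$. The map
$$\Theta(x)=\frac{\mu_C(x)}{\psi(x)}\,x$$
is a bijection of $\{\psi>0\}$ onto itself, with inverse
$y\mapsto\psi(y)y/\mu_C(y)$. Both maps are locally Lipschitz, and
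$\psi\circ\Theta=\mu_C$. So, near $x_0$, $\Theta$ is a bilipschitz map which
takes $C$ to $\{\psi\le1\}$ and the boundary of $C$ to $\{\psi=1\}$.

Any two closed half-spaces of $X$ are related by a continuous affine
automorphism. By Theorem~\ref{t:boundary}, a boundary point of a convex body
$C\subseteq X$ therefore has no open neighborhood in $C$ which is Lipschitz
equivalent to an open subset of a normed space. Interior points do have such
neighborhoods, and this proves (a). By the first paragraph, every point of the
unit sphere of a normed space has such a neighborhood in the sphere, and this
proves (b).
\end{proof}

\begin{thebibliography}{JLPS}

\bibitem[AH]{AH} S. A. Argyros and R. G. Haydon, {\it A hereditarily
indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact
problem}, Acta Math. 206 (2011), 1--54.

\bibitem[Be]{Be} Y. Benyamini, {\it Introduction to the uniform classification
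of Banach spaces}, in: Advanced Courses of Mathematical Analysis I, World
Scientific, 2004, 1--29.

\bibitem[BS]{BS} Y. Benyamini and Y. Sternfeld, {\it Spheres in
infinite-dimensional normed spaces are Lipschitz contractible}, Proc. Amer.
Math. Soc. 88 (1983), 439--445.

\bibitem[BP]{BP} C. Bessaga and A. Pe{\l}czy\'nski, {\it Selected Topics in
Infinite-Dimensional Topology}, PWN, Warsaw, 1975.

\bibitem[BD]{BD} J. Bourgain and F. Delbaen, {\it A class of special
$\mathcal L_\infty$ spaces}, Acta Math. 145 (1980), 155--176.

\bibitem[Go]{Go} E. Gorelik, {\it The uniform nonequivalence of $L_p$ and
$\ell_p$}, Israel J. Math. 87 (1994), 1--8.

\bibitem[GM1]{GM1} W. T. Gowers and B. Maurey, {\it The unconditional basic
sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem[GM2]{GM2} W. T. Gowers and B. Maurey, {\it Banach spaces with small
spaces of operators}, Math. Ann. 307 (1997), 543--568.

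\bibitem[Ha]{Ha} S. Hamad, {\it A bi-Lipschitz homeomorphism between the unit
ball and the unit sphere of a Hilbert space}, Hexagon preprint 2612.01715v1,
2026 (as cited in \cite{Zh}).

\bibitem[Iv]{Iv} D. Ives, {\it A note on Lipschitz isomorphisms in Hilbert
spaces}, Comment. Math. Univ. Carolin. 51 (2010), 427--430.

\bibitem[JLPS]{JLPS} W. B. Johnson, J. Lindenstrauss, D. Preiss and
G. Schechtman, {\it Almost Fr\'echet differentiability of Lipschitz mappings
between infinite-dimensional Banach spaces}, Proc. London Math. Soc. 84 (2002),
711--746.

\bibitem[Kl]{Kl} V. L. Klee, {\it Convex bodies and periodic homeomorphisms in
Hilbert space}, Trans. Amer. Math. Soc. 74 (1953), 10--43.

\bibitem[LP]{LP} J. Lindenstrauss and D. Preiss, {\it On Fr\'echet
differentiability of Lipschitz maps between Banach spaces}, Ann. of Math. 157
(2003), 257--288.

\bibitem[MR]{MR} B. Maurey and H. P. Rosenthal, {\it Normalized weakly null
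sequence with no unconditional subsequence}, Studia Math. 61 (1977), 77--98.

\bibitem[Pr]{Pr} D. Preiss, {\it Differentiability of Lipschitz functions on
Banach spaces}, J. Funct. Anal. 91 (1990), 312--345.

\bibitem[Ta]{Ta} M. Tarbard, {\it Operators on Banach spaces of
Bourgain--Delbaen type}, D.Phil. thesis, University of Oxford, 2013.

\bibitem[Zh]{Zh} Y. Zhang, {\it Bi-Lipschitz homeomorphisms between the unit
ball and the unit sphere of classical sequence spaces}, arXiv:2612.36990, 2026.

\end{thebibliography}

\end{document}
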